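\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}

\title{Exponential algebraic flows and Fatou-Bieberbach maps}
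\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an injective holomorphic self-map of $\C^k$ is surjective if it is built from polynomials and exponentials, or more generally if it is existentially definable in the complex exponential field. Hence Fatou-Bieberbach maps, which Zilber singled out as an obstruction to quasiminimality, do not occur in this class. The main step shows that an exponential algebraic function with finitely many branches is obtained by finitely many exponentials and algebraic operations.
\end{abstract}

\maketitle

\noindent
{\bf MSC 2020:} 32H02, 03C65, 30D35, 12H05

\medskip

\noindent
{\bf Keywords:} Fatou-Bieberbach map, quasiminimality, exponential algebraic flow, Ax-Grothendieck theorem.

\section{Introduction}\label{s:intro}

An \emph{exponential term} is an entire function on $\C^N$ obtained from the constants and the coordinates by sums, products and exponentials. A set is \emph{existentially definable} in the structure $\C_{\exp}:=(\C,+,\cdot,\exp)$ if it is a coordinate projection of the common zero set of finitely many terms. This agrees with the usual notion from logic, parameters being allowed. A partially defined map is existentially definable if its graph is.

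Zilber's quasiminimality conjecture \cite{Zilber} predicts that every subset of $\C$ definable in $\C_{\exp}$ is countable or has countable complement. Zilber noted that there is a classical obstruction to statements of this kind. For $k\geq 2$ there exist \emph{Fatou-Bieberbach maps}, i.e., injective holomorphic maps $\C^k\to\C^k$ which are not surjective. Their images can even omit an open set, see \cite{RR}. Such an image cuts a suitable line in a set which is uncountable and has uncountable complement. No polynomial map behaves in this way, by the theorem usually named after Ax and Grothendieck, see \cite{BR,Ax69}. The problem is then whether a Fatou-Bieberbach map can be written with exponentials. We show that it cannot.

\begin{theorem}\label{t:main-1}
Let $\Phi:\C^k\to\C^k$ be an injective holomorphic map. Assume that $\Phi$ coincides on some non-empty open set with an existentially definable map. Then $\Phi$ is an automorphism of $\C^k$.
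\end{theorem}

The hypothesis holds when the components of $\Phi$ are terms or quotients of terms, with any number of nested exponentials.

The closest earlier result that we know is in the recent preprint \cite{FB}. It studies one particular function of Fatou-Bieberbach origin from which the reals can be defined, and shows by a growth argument that this function is not an exponential quotient. Dembner \cite{Dembner} constructed an entire function of one variable for which quasiminimality fails, so special properties of $\exp$ have to be used. By Bays-Kirby \cite{BK}, quasiminimality would follow from the exponential algebraic closedness conjecture. The known cases of the latter, see \cite{BM,AKM,Gallinaro,MM}, concern systems of special shapes and do not cover a general system $\Phi(x)=t$.

The preprint \cite{FB} also raises the question of quasiminimality for the images of curves defined by terms. The case $k=1$ of the next statement settles it for maps of finite degree.

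\begin{theorem}\label{t:main-2}
Let $\Sigma\subset\C^N$ be an irreducible component, of dimension $k$, of the common zero set of finitely many terms. Let $g:\Sigma\to\C^k$ be a map of generic rank $k$ given by terms. Assume that the number of isolated points in the fibres of $g$ is bounded. Then $\C^k\setminus g(\Sigma)$ is contained in a countable union of locally closed hypersurfaces. In particular, this set is countable when $k=1$.
\end{theorem}

We do not prove the quasiminimality conjecture itself. Our arguments apply neither to maps of infinite degree nor to formulas with alternating quantifiers.

Both theorems come from a structure result. Roughly speaking, a holomorphic function of $t\in\C^k$ is \emph{exponential algebraic} if it is defined implicitly by a non-degenerate system of terms, see Definition \ref{d:tight}. A holomorphic map \emph{has finitely many branches} if the number of germs produced at a point by analytic continuation is bounded independently of the point.

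\begin{theorem}\label{t:main-3}
Let $f$ be an exponential algebraic map on a ball of $\C^k$ with finitely many branches. Then there are holomorphic functions $z_1,\ldots,z_n$ on a smaller ball such that
\begin{enumerate}
\item[(a)] each $z_j$ is algebraic over $\C(t,e^{z_1},\ldots,e^{z_{j-1}})$;
\item[(b)] each component of $f$ is an affine function of $z_1,\ldots,z_n$.
\end{enumerate}
\end{theorem}

The logarithm and the Lambert function show that the hypothesis on the branches is needed.

The strategy has a parallel in the work of Dinh-Vu \cite{DV} on algebraic flows in commutative Lie groups. For their Ax-Lindemann-Weierstrass theorem, they divide by the group which preserves the Zariski closure of the flow. If the quotient flow still accumulated at infinity, it would produce an object directed by a non-zero vector, hence a further invariance. We consider the flow $t\mapsto (z(t),e^{z(t)})$ in $\C^n\times(\C^*)^n$. Its Zariski closure will be shown to be directed by a non-zero vector tangent to the second factor, and each division by a sub-torus removes one exponential, see Theorems \ref{t:1D} and \ref{t:higher}.

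In \cite{DV}, the directions are read from a Laurent expansion on a punctured disc. Here the flow may a priori have a natural boundary, and no expansion is available. The main new ingredient is a substitute for this step, given in Section \ref{s:1D}. If there is no invariant direction, then every disc in which the flow escapes to infinity contains a large number of smaller discs with the same property. This contradicts a polynomial bound for the area. The comparison of $e^z$ with the derivatives of $z$ goes back to Borel and Bloch. For the use of Brownian motion in such estimates, see Carne \cite{Carne}.

Theorem \ref{t:main-3} is proved in Section \ref{s:higher}, and Theorems \ref{t:main-1} and \ref{t:main-2} in Section \ref{s:AG}.

\medskip

\noindent
{\bf Notation.}
We write $\G:=\C^n\times(\C^*)^n$, with coordinates $(z,w)$. Exponentials and products of vectors are taken coordinatewise. A \emph{sub-torus} is a connected algebraic subgroup of $(\C^*)^n$. It acts on $\C^k\times\G$ through the variable $w$ alone. The disc of center $q$ and radius $r$ in $\C$ is $\D(q,r)$.

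\section{Exponential algebraic flows}\label{s:flows}

This section collects the algebraic facts that we need. The function $\delta$ below is the predimension used by Zilber, and its relation with derivations is known, see Kirby \cite{Kirby}. We include the short proofs, which rely on the following result \cite[Th.\,3]{Ax}.

\begin{theorem}[Ax]\label{t:Ax}
Let $\Dc$ be a set of derivations of a field $K$ of characteristic $0$, with common kernel $K_0$. Let $z_j\in K$ and $w_j\in K^*$, $1\leq j\leq n$, satisfy $\partial w_j=w_j\partial z_j$ for all $\partial\in\Dc$. If the $z_j$ are $\Q$-linearly independent modulo $K_0$, then
$$\trdeg\big(K_0(z,w)/K_0\big)\geq n+\rank(\partial z_j)_{\partial,j}.$$
\end{theorem}

Let $\B\subset\C^k$ be a ball with coordinates $t=(t_1,\ldots,t_k)$. We may replace it by a smaller ball whenever this is convenient. A tuple $z=(z_1,\ldots,z_n)$ of holomorphic functions on $\B$ is \emph{free} if $m\cdot z$ is non-constant for every $m\in\Z^n\setminus\{0\}$. For such a tuple, put $w:=e^z$. Let $V_z\subset\C^k\times\G$ be the algebraic Zariski closure of the set of points $(t,z(t),w(t))$. It is irreducible and its function field is $K_z:=\C(t,z,w)$.

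Let $A$ be the $\Q$-vector space spanned by the $z_j$ in $\Oc(\B)/\C$. The number
$$\delta(A):=\trdeg\big(K_z/\C(t)\big)-n$$
depends only on $A$. Denote by $\Dc_z$ the $K_z$-vector space of the derivations $\partial$ of $K_z$ over $\C(t)$ such that $\partial w_j=w_j\partial z_j$ for all $j$. Denote by $A_0\subset A$ the subspace killed by $\Dc_z$.

\begin{lemma}\label{l:delta}
The following properties hold.
\begin{enumerate}
\item[(1)] $\delta(A)\geq 0$.
\item[(2)] If $\delta(A)=\delta(A')=0$, then $\delta(A\cap A')=0$.
\item[(3)] $\dim\Dc_z=\delta(A)$ and $\delta(A_0)=0$.
\end{enumerate}
\end{lemma}

\proof
(1) We can assume that $n\geq1$. After a very general linear change of the coordinates $t$, no function $m\cdot z$ with $m\neq0$ is killed by $\partial/\partial t_1$. Apply Theorem \ref{t:Ax} to this derivation on the field of meromorphic functions on $\B$. We find that $K_z$ has transcendence degree at least $n+1$ over $\C(t_2,\ldots,t_k)$, hence at least $n$ over $\C(t)$.

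\smallskip

(2) The submodularity of the transcendence degree gives $\delta(A+A')+\delta(A\cap A')\leq\delta(A)+\delta(A')$. We conclude with (1).

\smallskip

(3) Put $e:=\dim\Dc_z$. Since $\Dc_z$ is defined by $n$ linear conditions, $e\geq\delta(A)$. After a change of basis in ${\rm GL}_n(\Z)$, the space $A_0$ is spanned by $z_1,\ldots,z_{n_0}$. The common kernel $K_0$ of $\Dc_z$ contains $t$ and the $z_j,w_j$ with $j\leq n_0$. The other $z_j$ are independent modulo $K_0$. An element of $\Dc_z$ is determined by its values on them, so Theorem \ref{t:Ax} gives $\trdeg(K_z/K_0)\geq n-n_0+e$. Therefore $\delta(A_0)\leq\delta(A)-e\leq0$, and both inequalities are equalities by (1).
\endproof

\begin{definition}\label{d:tight}\rm
A tuple $z$ is \emph{tight} if it is free and $\delta(A)=0$. We then call $t\mapsto(z(t),w(t))$ an \emph{exponential algebraic flow}. A holomorphic map is \emph{exponential algebraic} if, on some smaller ball, the classes of its components belong to a space $A$ with $\delta(A)=0$.
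\end{definition}

Let $z$ be tight. Then $\Dc_z=0$, so there is a regular function $\Delta_0\neq0$ on $V_z$ with the following property: the set $V_z^\circ:=\{\Delta_0\neq0\}$ is smooth and the forms $dt_i$, $dz_j-dw_j/w_j$ give a basis of its cotangent space at every point. Let $\xi_1,\ldots,\xi_k$ be the vector fields on $V_z^\circ$ which are dual to $dt_1,\ldots,dt_k$ in this basis. They commute, because the forms are closed, and $\xi_i$ acts on $K_z$ as $\partial/\partial t_i$. So $K_z$ is stable under differentiation. Moreover,
\begin{equation}\label{e:etale}
V_z^\circ\cap\{w=e^z\}\ \text{ is a manifold on which $t$ is a local biholomorphism.}
\end{equation}

\begin{lemma}\label{l:definable}
Let $Y\subset\C^k\times\C^N$ be existentially definable and let $f:\B\to\C^N$ be holomorphic. Assume that $f(t)$ is an isolated point of the fibre $Y_t$ for every $t\in\B$. Then $f$ is exponential algebraic.
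\end{lemma}

\proof
By adding a variable for each subterm, we write $Y$ as the projection of a set
$$\widetilde Y=\{x\in\C^M:\ (x,e^x)\in W\}$$
with $W$ algebraic. The part of $\widetilde Y$ above the graph of $f$ is a countable union of manifolds and projects onto $\B$. By Sard's theorem, it has a holomorphic section $x(t)$ over a smaller ball.

Let $z$ represent a basis of the subgroup of $\Oc(\B)/\C$ generated by the $x_i$. Then $x=Pz+c$ with $P$ an integer matrix and $c$ a constant vector. The equations of $W$ become algebraic relations which hold on $V_z$. So each point of $V_z\cap\{w=e^z\}$ gives a point of $\widetilde Y$ with the same coordinates $t$.

An element $\partial$ of $\Dc_z$ is a rational vector field on $V_z$. For generic $t$, the point $(t,z(t),w(t))$ is smooth and $\partial$ is regular there. The functions $t$ and $we^{-z}$ are constant on the integral curve through this point. Hence the curve projects into $Y_t$, and its projection is constant since $f(t)$ is isolated. Thus $\partial f=0$. The components of $f$ therefore belong to $A_0$, and Lemma \ref{l:delta}\,(3) applies.
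\endproof

\section{One dimensional flows with finitely many branches}\label{s:1D}

Throughout this section, $k=1$. Our aim is the following result.

\begin{theorem}\label{t:1D}
Let $z=(z_1,\ldots,z_n)$, $n\geq1$, be a tight tuple of functions of one variable with finitely many branches. Then $V_z$ is invariant by a sub-torus of dimension $1$.
\end{theorem}

Let $F\subset K_z$ be the field generated over $\C$ by $t$, $z$ and all the derivatives of $z$. The next lemma is a form of the Kolchin-Ostrowski theorem \cite{Kolchin}. It plays here the role of Lemmas 2.1 and 5.1 in \cite{DV}.

\begin{lemma}\label{l:directed}
If $K_z$ is not algebraic over $F$, then $V_z$ is directed by a vector $c\in\C^n\setminus\{0\}$, in the sense that $\sum c_jw_j\,\partial/\partial w_j$ is tangent to $V_z$. In particular, $V_z$ is invariant by a sub-torus of dimension $1$.
\end{lemma}

\proof
A derivation $\partial$ of $K_z$ over $F$ is determined by the vector $c\in K_z^n$ with entries $\partial w_j/w_j$. These vectors form a non-zero subspace of $K_z^n$. As $F$ is stable under $d/dt$, the bracket $[d/dt,\partial]$ is again a derivation over $F$. Its vector has entries $c_j'-\partial z_j'=c_j'$.

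Choose $c\neq0$ in this subspace with as few non-zero entries as possible, one of them being $1$. Then $c'$ has fewer non-zero entries, so $c'=0$. The stabilizer of $V_z$ in $(\C^*)^n$ is an algebraic group whose Lie algebra contains $c$. The lemma follows.
\endproof

It remains to show that the following hypothesis leads to a contradiction. We assume it until the end of the section.

\medskip\noindent
{\bf (H)} The functions $w_1,\ldots,w_n$ are algebraic over $F$.

\medskip\noindent
{\bf The domain $D$ and the functions $y,\rho,\theta$.}
Let $\overline V_z$ be the closure of $V_z$ in $\P^1\times\G$. Consider the analytic set of the points $(t,z)\in\P^1\times\C^n$ with $(t,z,e^z)\in\overline V_z$. By \eqref{e:etale}, its irreducible component containing the graph of $z$ is a curve. Let $S$ be the normalization of this curve.

Since $z$ has finitely many branches, the number of points in a fibre of $t:S\to\P^1$, counted with multiplicity, has a finite maximum $m$. The set where this maximum is attained is open and $S$ is proper over it. Let $D$ be one of its connected components. Denote by $z^{[1]},\ldots,z^{[m]}$ the $m$ values of $z$ over a point of $D$, and put $w^{[i]}:=e^{z^{[i]}}$. Define on $D$
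$$\rho:=\Big(\sum_{i,j}|z_j^{[i]}|^2\Big)^{1/2}\qquad\text{and}\qquad\theta:=\max_{i,j}|\Re z_j^{[i]}|.$$
Let $y:D\to\C^{mn}$ be the holomorphic map given by the elementary symmetric functions of the $mn$ numbers $z_j^{[i]}$. The function $\log\rho$ is subharmonic. The usual bounds between the roots and the coefficients of a polynomial give a constant $C_0$ such that
\begin{equation}\label{e:y-rho}
\|y\|\leq C_0(1+\rho)^{mn},\qquad\text{and}\qquad \rho(t')\leq C_0\big(1+\rho(t)\big)\ \text{ if }\ \|y(t')-y(t)\|\leq1.
\end{equation}

Both $\rho$ and $\|y\|$ tend to infinity at the boundary of $D$. Indeed, $S$ is proper over $\P^1\times\C^n$, so a bounded sequence of fibres with $m$ points accumulates on a fibre with $m$ points. We have $D\neq\P^1$ because $z$ is not constant. A M\"obius transformation of $t$ does not change the fields $K_z$ and $F$, so we assume that $\infty\in D$. Then $\C\setminus D$ is compact and non-empty.

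\begin{lemma}\label{l:estimates}
There are an integer $J$ and non-zero holomorphic functions $\psi,\Delta$ on $D\cap\C$ with the following property. Let $\D_*\subset\C$ be a disc and define, for $s\geq1$,
$$H:=2+\max_{0\leq j\leq J}\|y^{(j)}\|,\qquad X(s):=\big\{t\in D\cap\D_*:\ \rho(t)\leq s,\ |\Delta(t)|\geq e^{-s}\big\}.$$
Then, for a constant $C$ independent of $s$,
\begin{enumerate}
\item[(1)] $\log|\psi|+\theta\leq C\log H$ and $\log|\Delta|\leq C(1+\rho)$ on $D\cap\D_*$;
\item[(2)] $\log|\psi|\geq-Cs$ and $\log H\leq Cs$ on $X(s)$;
\item[(3)] if $q\in X(s)$, then $\D(q,e^{-Cs})\subset D$ and $\|y-y(q)\|\leq1$ on this disc.
\end{enumerate}
\end{lemma}

\proof
Near a generic point of $D$, each $z^{[i]}$ is an analytic continuation of $z$, so it satisfies (H). Its components and their derivatives are algebraic over $\C(t,y,y',\ldots)$. Hence so are the $w_j^{[i]}$. We can thus choose $J$ and a non-zero element $\psi$ of the ring $\C[t,y,\ldots,y^{(J)}]$ such that all the functions $\psi\cdot(w_j^{[i]})^{\pm1}$ are integral over this ring. The integral equations persist under analytic continuation, which only permutes the branches. This gives the first inequality in (1).

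Let $\Ac$ be the algebra of the functions on $D\cap\C$ which are polynomials in $t$, $z^{[i]}$, $(w^{[i]})^{\pm1}$, symmetric with respect to the index $i$. It is finitely generated and its elements are holomorphic. Each of them is bounded by $e^{C(1+\rho)}$ on $D\cap\D_*$ for some $C$.

Let $\Delta_1\in\Ac\setminus\{0\}$ be a large power of $\prod_i\Delta_0(t,z^{[i]},w^{[i]})$. Since $\xi_1$ is regular on $V_z^\circ$, we have $\Delta_1g'\in\Ac$ for every $g\in\Ac$. So all the derivatives of $y$ have their components in $\Ac[1/\Delta_1]$, and $\psi\Delta_1^p\in\Ac$ for some $p$. Define $\Delta:=\psi\Delta_1^{p+1}$. The second inequality in (1) holds because $\Delta\in\Ac$. On $X(s)$, the upper bounds for $\psi\Delta_1^p$ and $\Delta_1$ imply that $|\Delta_1|\geq e^{-Cs}$ and $|\psi|\geq e^{-Cs}$. Assertion (2) follows.

For (3), let $g$ be a finite system of generators of $\Ac$ containing $y$. It solves an equation $g'=P(g)/Q(g)$, where $P,Q$ are polynomial and $Q(g)=\Delta_1$. We have $\|g(q)\|\leq e^{Cs}$ and $|Q(g(q))|\geq e^{-Cs}$. So $P/Q$ is holomorphic and bounded by $e^{C's}$ on the ball of center $g(q)$ and radius $e^{-C's}$, for some constant $C'$. The solution through $g(q)$ therefore exists on $\D(q,e^{-2C's})$ and stays in this ball. As $\|y\|$ tends to infinity at the boundary of $D$, this disc is contained in $D$.
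\endproof

Choose a disc containing $\C\setminus D$ and let $M_0\geq1$ be an upper bound for $\rho$ outside it. Fix a point $q_0\in D\cap\C$ with $\Delta(q_0)\neq0$ and $\rho(q_0)\geq eM_0$. Fix also $r_0\geq1$ such that $\D(q_0,r_0)$ contains the chosen disc. We use Lemma \ref{l:estimates} with $\D_*:=\D(q_0,3r_0)$.

From now on, $R$ is a large parameter and
$$L:=\log R,\qquad U:=\{t\in D\cap\C:\ \rho(t)<R^2\}.$$
The letter $C$ stands for constants independent of $R$, which may change from line to line. By \eqref{e:y-rho}, we have $\|y\|\leq R^C$ on $\overline U$.

\begin{lemma}\label{l:area}
There is a constant $N$ such that $\int_U\|y'\|^2\leq R^N$ for $R$ large, the integral being taken with respect to the Lebesgue measure.
\end{lemma}

\proof
The sets
$$\big\{(t,\zeta)\in\C\times\C^n:\ \|\zeta\|\leq1,\ (t,a+\zeta,be^\zeta)\in V_z^\circ,\ \zeta_j=c\big\},\qquad (a,b,c)\in\G\times\C,$$
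form a family definable in the o-minimal structure $\R_{\rm an}$. So their numbers of connected components are uniformly bounded, see \cite{vdD}.

The function $z_j$ is non-constant on $S$. Cover the ball $\{\|z\|\leq R^2\}$ by $O(R^{4n})$ unit balls and use \eqref{e:etale}. We find that $z_j$ takes each value at most $CR^{4n}$ times on the part of $S$ where $\|z\|\leq R^2$, $t\neq\infty$ and $\Delta_0\neq0$. Hence $\sum_i\int_U|dz_j^{[i]}/dt|^2\leq CR^{4n+4}$. Finally, $y$ is a polynomial map of the $z_j^{[i]}$.
\endproof

\noindent
{\bf Active discs.}
Let $q\in U$ and $r>0$. Let $(\beta_u)_{u\geq0}$ be a planar Brownian motion and let $\tau$ be its exit time from $O:=U\cap\D(q,r)$. The motion starts at $q$, unless another starting point is indicated by a subscript. Define
$$\omega(q,r):=\Pr\big(\rho(\beta_\tau)=R^2\big).$$
If $v$ is subharmonic near $\overline O$ and $\sigma\leq\tau$ is a stopping time, then $v(q)\leq\Ex\,v(\beta_\sigma)$. We refer to this as the \emph{sub-mean inequality}.

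For $x\in O$ and $t\in\C\setminus\{x\}$, put
\begin{equation}\label{e:Green-def}
G(x,t):=\Ex_x\log|\beta_\tau-t|-\log|x-t|.
\end{equation}
This is the Green function of $O$. It is non-negative and vanishes for $t\notin\overline O$. For $t\in\overline O$, the function $x\mapsto\log\|y(x)-y(t)\|-\log|x-t|$ is subharmonic. So the sub-mean inequality gives
\begin{equation}\label{e:Green}
G(x,t)\leq CL-\log\|y(x)-y(t)\|.
\end{equation}

\begin{definition}\rm
Let $a\geq2$ be a number independent of $R$. A disc $\D(q,r)$ is \emph{$a$-active} if $\D(q,2r)\subset\D_*$, $q\in X(RL^a)$ and $\omega(q,r)\geq L^{-a}$.
\end{definition}

All statements below are meant for $R$ large enough in terms of $a$. By \eqref{e:y-rho} and Lemma \ref{l:estimates}\,(3), we have for $s=RL^a$
\begin{equation}\label{e:distance}
|t-q|\geq e^{-Cs}\qquad\text{whenever }q\in X(s)\text{ and }\rho(t)=R^2.
\end{equation}

\begin{lemma}\label{l:active}
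The disc $\D(q_0,r_0)$ is $2$-active. Every $a$-active disc $\D(q,r)$ satisfies
$$\int_{U\cap\D(q,r)}\|y'\|^2\geq R^{-2}.$$
\end{lemma}

\proof
The sub-mean inequality for $\log\rho$ gives $1+\log M_0\leq\log M_0+2L\,\omega(q_0,r_0)$. This implies the first assertion.

For the second one, put $s:=RL^a$. By \eqref{e:y-rho}, we have $\|y-y(q)\|\geq1$ where $\rho=R^2$. So Green's formula yields
$$L^{-a}\leq\Ex\|y(\beta_\tau)-y(q)\|^2=\frac2\pi\int_OG(q,\cdot)\|y'\|^2.$$
We have $G(q,t)\leq\log(2r/|t-q|)$ on $O$. Let $d=e^{-Cs}$ be the radius in Lemma \ref{l:estimates}\,(3). On $\D(q,d^2)$, Cauchy's estimate gives $\|y'\|\leq2/d$. So this disc contributes $O(sd^2)=o(L^{-a})$ to the integral. On the rest of $O$, we have $G(q,\cdot)\leq Cs$. Hence $\int_O\|y'\|^2\geq L^{-a}/(Cs)\geq R^{-2}$.
\endproof

We will detect new active discs through the size of the derivatives of $y$.

\begin{lemma}\label{l:jets}
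There is a constant $C_1$ such that for $s=RL^a$, $q\in X(s)$ and $0<r\leq1$
$$\log H(q)\leq C_1\big(L+s\,\omega(q,r)+\log(1/r)\big).$$
\end{lemma}

\proof
Put $M_j:=r^j\|y^{(j)}(q)\|/j!$. For $1\leq j\leq J$, let $T_j$ be the Taylor polynomial of $y$ at $q$ of degree $j-1$. The map $r^j(y-T_j)/(t-q)^j$ is holomorphic and has norm $M_j$ at $q$. On the boundary of $O$, its norm is at most
$$\big(R^C+M_0+\cdots+M_{j-1}\big)\,\big(r/|t-q|\big)^j.$$
The last factor equals $1$ on the circle $|t-q|=r$. By \eqref{e:distance}, it is at most $e^{Cs}$ where $\rho=R^2$. The sub-mean inequality then gives
$$\log M_j\leq\log\big(R^C+M_0+\cdots+M_{j-1}\big)+Cs\,\omega(q,r).$$
Since $M_0\leq R^C$, we get $\log M_j\leq C(L+s\,\omega(q,r))$ by induction on $j$. The lemma follows.
\endproof

The following proposition is the heart of the proof.

\begin{proposition}\label{p:branching}
Let $\D(q,r)$ be an $a$-active disc. Then there are at least $R^{1/2}$ discs $\D(q_\ell,r')$ which are $(5a+12)$-active and such that the discs $\D(q_\ell,2r')$ are pairwise disjoint and contained in $\D(q,2r)$.
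\end{proposition}

Fix such a disc. We work with the scales
$$\lambda:=L^{a+3},\qquad s:=RL^a,\qquad s_1:=\lambda s,\qquad b:=\lambda^2s,\qquad s_2:=\lambda^3s,\qquad s_3:=\lambda^4s.$$
Note that $s_3=RL^{5a+12}$. Let $\sigma_1$ be the first time at which $\rho(\beta_u)=Ls$ or $u=\tau$. Let $\sigma$ be the first time at which $\log H(\beta_u)=b$, or $\rho(\beta_u)=s_2$, or $u=\tau$. Define
$$Z:=\big\{t\in X(s_3)\cap\D(q,r):\ \log H(t)=b\big\}.$$
The centers $q_\ell$ will be chosen in $Z$. We first show that the Brownian motion reaches $Z$ with a good probability, and then that its exit point cannot be concentrated in few small discs.

\begin{lemma}\label{l:reach}
The event $\mathcal E:=\{\sigma_1<\sigma<\tau,\ \beta_{\sigma_1}\in X(s_1),\ \beta_\sigma\in Z\}$ has probability at least $L^{-a}/2$.
\end{lemma}

\proof
Let $s\leq s'<s''$. Stop the motion when $|\Delta|=e^{-s''}$, or $\rho=s'$, or $u=\tau$. Let $p$ be the probability that $|\Delta|=e^{-s''}$ at this time. The sub-mean inequality and Lemma \ref{l:estimates}\,(1) give $-s\leq Cs'-ps''$, so $p\leq Cs'/s''$. We apply this to $(s',s'')=(Ls,s_1)$ and to $(s',s'')=(s_2,s_3)$. Outside an event of probability $O(L/\lambda)$, the motion thus stays in $X(s_1)$ up to time $\sigma_1$ and in $X(s_3)$ up to time $\sigma$.

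Next, we have $\log H(q)\leq Cs<b$, hence $\log H(\beta_\sigma)\leq b$. The sub-mean inequality for $\log|\psi|$ and Lemma \ref{l:estimates}\,(1)(2) imply that
$$\Ex\,\theta(\beta_\sigma)\leq Cb-\log|\psi(q)|\leq Cb.$$
On the other hand,
$$\rho^2=2\sum_{i,j}\big(\Re z_j^{[i]}\big)^2-\Re\sum_{i,j}\big(z_j^{[i]}\big)^2.$$
The last sum is a holomorphic function on $D$, of modulus at most $s^2$ at $q$. Since $\theta\leq\rho\leq s_2$ at time $\sigma$, we obtain $\Ex\,\rho^2(\beta_\sigma)\leq Cs_2b+s^2$. Therefore
$$\Pr\big(\rho(\beta_\sigma)=s_2\big)\leq Cb/s_2=C/\lambda.$$

These exceptional events have total probability $o(L^{-a})$. Consider a path outside them with $\rho(\beta_\tau)=R^2$. It meets $\{\rho=s_2\}$ before time $\tau$, so $\sigma<\tau$. As $\rho(\beta_\sigma)\neq s_2$, we have $\beta_\sigma\in Z$. Finally, $\log H\leq Cs_1<b$ and $\rho<s_2$ up to time $\sigma_1$, so $\sigma_1<\sigma$. The path therefore belongs to $\mathcal E$. We conclude because $\omega(q,r)\geq L^{-a}$.
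\endproof

Consider the event $\{\sigma_1<\tau,\ \beta_{\sigma_1}\in X(s_1)\}$, which contains $\mathcal E$. Let $\nu$ and $\mu$ be the distributions of $\beta_{\sigma_1}$ and $\beta_\tau$ restricted to this event. They are positive measures of mass at most $1$.

\begin{lemma}\label{l:spread}
If $0<r_2<r_1$ and $\nu(\D(x_0,r_1))=0$, then
$$\mu\big(\D(x_0,r_2)\big)\leq\frac{CL}{\log(r_1/r_2)}.$$
\end{lemma}

\proof
By \eqref{e:Green-def} and the strong Markov property, the function
$$G_\nu(t):=\int G(x,t)\,d\nu(x)=\int\log|x-t|\,d\mu(x)-\int\log|x-t|\,d\nu(x)$$
satisfies $0\leq G_\nu\leq G(q,\cdot)$.

We claim that $G_\nu\leq CL$ everywhere. It is enough to consider $t\in\overline O$. If $\|y(t)-y(q)\|\geq1$, the claim follows from \eqref{e:Green} with $x=q$. Otherwise, $\rho(t)\leq Cs$ by \eqref{e:y-rho}. Since $\rho=Ls$ on the support of $\nu$, we then have $\|y(x)-y(t)\|\geq1$ for all $x$ in this support, again by \eqref{e:y-rho}. So \eqref{e:Green} gives the claim in this case as well.

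Consider now the means of $G_\nu$ on the circles of center $x_0$ and radii $r_1$ and $r_2$. By Jensen's formula and the hypothesis on $\nu$, their difference is at least $\mu(\D(x_0,r_2))\log(r_1/r_2)$. By the claim, it is at most $CL$.
\endproof

\proof[End of the proof of Proposition \ref{p:branching}]
Define $r':=e^{-b/(4C_1)}$. Since $\omega(q,r)>0$, the estimate \eqref{e:distance} gives $r\geq e^{-Cs}$. So $2r'\leq r$ and $\D(q',2r')\subset\D(q,2r)$ for all $q'\in Z$. For such a point, Lemma \ref{l:jets} gives
$$b\leq C_1L+C_1s_3\,\omega(q',r')+b/4,\qquad\text{hence}\qquad\omega(q',r')\geq\frac1{2C_1\lambda^2}.$$
Thus $\D(q',r')$ is $(5a+12)$-active.

Let $\{q_1,\ldots,q_\kappa\}$ be a maximal subset of $Z$ whose mutual distances are at least $4r'$. It only remains to check that $\kappa\geq R^{1/2}$.

Apply the strong Markov property at time $\sigma$ on the event $\mathcal E$. With conditional probability at least $1/(2C_1\lambda^2)$, the motion meets $\{\rho=R^2\}$ no later than it leaves $\D(\beta_\sigma,r')$. In this case $|\beta_\tau-\beta_\sigma|\leq r'$. So Lemma \ref{l:reach} implies that
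$$\sum_{\ell=1}^\kappa\mu\big(\D(q_\ell,5r')\big)\geq\frac{L^{-a}}{4C_1\lambda^2}.$$

Each $q_\ell$ is within distance $r'$ of a point where $\rho=R^2$. By \eqref{e:distance}, such a point is at distance at least $e^{-Cs_1}$ from $X(s_1)$, and this is much larger than $\sqrt{r'}$. Hence $\nu(\D(q_\ell,\sqrt{r'}))=0$. By Lemma \ref{l:spread}, each term of the last sum is at most $CL/b$. As $b=\lambda^2RL^a$, we obtain $\kappa\geq R/(CL)\geq R^{1/2}$.
\endproof

\proof[End of the proof of Theorem \ref{t:1D}]
Fix an integer $h>2N+4$, where $N$ is given by Lemma \ref{l:area}. Start with the disc $\D(q_0,r_0)$ and apply Proposition \ref{p:branching} for $h$ generations. Only finitely many values of $a$ occur, so this is possible for all large $R$. We obtain at least $R^{h/2}$ pairwise disjoint active discs. Lemmas \ref{l:active} and \ref{l:area} give $R^{h/2-2}\leq R^N$, which is false. So (H) cannot hold, and the theorem follows from Lemma \ref{l:directed}.
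\endproof

\section{Higher dimensional flows with finitely many branches}\label{s:higher}

We now let $k$ be arbitrary and prove Theorem \ref{t:main-3}. We first treat tight tuples, by restriction to lines.

\begin{theorem}\label{t:higher}
Let $z=(z_1,\ldots,z_n)$, $n\geq1$, be a tight tuple with finitely many branches. Then $V_z$ is invariant by a sub-torus of dimension $1$. Moreover, after a change of basis in ${\rm GL}_n(\Z)$, each $z_j$ is algebraic over $\C(t,w_1,\ldots,w_{j-1})$.
\end{theorem}

\proof
Choose the coordinates $t$ as in the proof of Lemma \ref{l:delta}\,(1). Let $z^c$ be the restriction of $z$ to the line $(t_2,\ldots,t_k)=c$. For $c$ in the projection of $\B$ and outside a meagre set, $z^c$ is free and $\Delta_0$ does not vanish identically along it. The fibre of $V_z^\circ$ over $c$ has dimension $n+1$, so $z^c$ is tight.

A path along which $z^c$ can be continued can be perturbed to avoid the zeros of $\Delta_0$. By \eqref{e:etale}, $z$ can then be continued along it as well. So $z^c$ has finitely many branches. By Theorem \ref{t:1D}, the variety $V_{z^c}\subset V_z$ is invariant by a sub-torus of dimension $1$.

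There are only countably many sub-tori, so the same sub-torus $\T$ occurs for a non-meagre set of $c$. If $P$ belongs to the ideal of $V_z$ and $v\in\T$, the function $P(t,z(t),v\,w(t))$ vanishes on all the corresponding lines. It therefore vanishes identically. Thus $V_z$ is invariant by $\T$.

We now divide by $\T$. After a change of basis, $\T$ is the last factor of $(\C^*)^n$. Put $\widehat z:=(z_1,\ldots,z_{n-1})$. The invariance means that $w_n$ is transcendental over $K_{\widehat z}(z_n)$. So this field has transcendence degree $n-1$ over $\C(t)$. By Lemma \ref{l:delta}\,(1), the tuple $\widehat z$ is tight and $z_n$ is algebraic over $K_{\widehat z}$.

Write the minimal equation of $z_n$ with coefficients polynomial in $t$, $\widehat z$, $e^{\widehat z}$. A path along which $\widehat z$ can be continued can be perturbed to avoid the zeros of the leading coefficient and of the discriminant. Then $z$ can be continued along it. So $\widehat z$ has finitely many branches, and we conclude by induction on $n$.
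\endproof

The auxiliary functions used to define a map $f$ could have infinitely many branches even when $f$ does not. The next proposition shows that this does not happen for an economical choice.

\begin{proposition}\label{p:hull}
Let $f$ be an exponential algebraic map with finitely many branches. Let $A$ be minimal for the inclusion among the spaces with $\delta(A)=0$ which contain the classes of the components of $f$. If $z$ represents a basis of $A$, then $z$ has finitely many branches.
\end{proposition}

By Lemma \ref{l:delta}\,(2), $A$ is contained in every other such space, including those defined only on a smaller ball. Let $F\subset K_z$ be the field generated by $t$, $f$ and all the partial derivatives of $f$.

\begin{lemma}\label{l:derivative}
The functions $\partial z_j/\partial t_i$ are algebraic over $F$.
\end{lemma}

\proof
The field $F$ is finitely generated over $\C$, being a subfield of $K_z$. Let $\varphi$ be a finite system of generators containing $t$ and $f$, seen as a rational map on $V_z$. There are rational maps $Q_i$ such that $\xi_i\varphi=Q_i(\varphi)$.

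For generic $t^0\in\B$, the point $p:=(t^0,z(t^0),w(t^0))$ lies in $V_z^\circ$, the map $\varphi$ is regular and of maximal rank at $p$, and the $Q_i$ are regular at $\varphi(p)$. Let $Y$ be a small connected neighbourhood of $p$ in the fibre of $\varphi$.

For $p'\in Y$, the integral manifold of $\xi_1,\ldots,\xi_k$ through $p'$ is the graph of a map $(z^{p'},w^{p'})$ on a fixed small ball around $t^0$. The quotient $w^{p'}/e^{z^{p'}}$ is constant. The restriction of $\varphi$ to this graph solves $\partial\varphi/\partial t_i=Q_i(\varphi)$ with initial value $\varphi(p)$, so it does not depend on $p'$. As $f$ is an affine function of $z$ with rational linear part, the space $A^{p'}$ spanned by $z^{p'}$ contains the classes of the components of $f$.

For $p'$ outside a countable union of proper analytic subsets of $Y$, the tuple $z^{p'}$ is free. It is then tight, because $\dim V_z=k+n$. So $A\subset A^{p'}$, and these two spaces of dimension $n$ are equal. Hence $dz^{p'}=P\,dz$ for some rational matrix $P$.

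It follows that $\xi_iz_j$ takes only countably many values on the complement of a meagre subset of $Y$. So it is constant on $Y$. Thus $d(\xi_iz_j)$ is a linear combination of the components of $d\varphi$ at $p$. The points $p$ that we have considered are Zariski dense in $V_z$, and the lemma follows.
\endproof

\proof[End of the proof of Proposition \ref{p:hull}]
Algebraic relations persist under analytic continuation. So, by Lemma \ref{l:derivative}, the branches of $z$ at a point give a bounded number of germs of $(f,dz)$. It is enough to show that two branches with the same germ of $(f,dz)$ coincide.

Assume that they differ by a constant vector $c\neq0$. Both branches have $V_z$ as Zariski closure. So $V_z$ is invariant by the element $(c,e^c)$ of $\G$, hence by the algebraic group that it generates. This group is $\C c\times\T'$, where $\T'$ is the Zariski closure of the group generated by $e^c$. Put
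$$\Lambda:=\{m\in\Z^n:\ m\cdot c=0\}\qquad\text{and}\qquad n':=\rank\Lambda<n.$$
The characters which are trivial on $\T'$ are those with $m\cdot c\in2\pi i\Z$. They form a group of rank at most $n'+1$. Hence $\dim(\C c\times\T')\geq n-n'$.

The functions $t$, $m\cdot z$ and $e^{m\cdot z}$ with $m\in\Lambda$, seen as elements of $K_z$, are invariant by this group. So they generate a field of transcendence degree at most $k+n'$ over $\C$. The space $A'$ spanned by these $m\cdot z$ thus satisfies $\delta(A')=0$. It contains the classes of the components of $f$, since both branches give the same germ of $f$. This contradicts the minimality of $A$.
\endproof

\proof[{\bf Proof of Theorem \ref{t:main-3}}]
There is nothing to prove if $f$ is constant. Otherwise, apply Theorem \ref{t:higher} to the tuple $z$ of Proposition \ref{p:hull}.
\endproof

\section{Ax-Grothendieck theorem}\label{s:AG}

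We deduce here Theorems \ref{t:main-1} and \ref{t:main-2}. By a hypersurface, we mean a possibly empty closed analytic subset of pure codimension $1$.

\begin{lemma}\label{l:continuation}
Let $f$ be as in Theorem \ref{t:main-3}. There are domains $\Omega_0=\C^k$ and $\Omega_j=\Omega_{j-1}\setminus H_j$ for $1\leq j\leq n$, with $H_j$ a hypersurface of $\Omega_{j-1}$, such that a germ of $f$ can be continued along every path in $\Omega_n$.
\end{lemma}

\proof
Assume that $(z_1,\ldots,z_{j-1})$ extends to a finite unramified covering of $\Omega_{j-1}$. Write the minimal equation of $z_j$ with coefficients in $\C[t,e^{z_1},\ldots,e^{z_{j-1}}]$. Multiply its leading coefficient by its discriminant, and take the product over the sheets of the covering. This gives a non-zero holomorphic function on $\Omega_{j-1}$. Let $H_j$ be its zero set. Then $(z_1,\ldots,z_j)$ extends to a finite unramified covering of $\Omega_j$. The lemma follows by induction.
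\endproof

\proof[{\bf Proof of Theorem \ref{t:main-2}}]
Let $f$ be a local inverse of $g$ at a generic point of $\Sigma$. By Lemma \ref{l:definable}, it is exponential algebraic. Every continuation of $f$ has values in $\Sigma$ and is a section of $g$. Distinct germs of sections give distinct isolated points in the generic nearby fibres. So $f$ has finitely many branches. Lemma \ref{l:continuation} shows that $\Omega_n\subset g(\Sigma)$, which is the desired conclusion.
\endproof

We will use two classical extension results. Let $H$ be a hypersurface in a complex manifold $M$, and let $\Omega\subset M$ be an open set which meets every irreducible component of $H$.

\medskip\noindent
{\bf (E1)} If $Y$ is a hypersurface of $M\setminus H$ disjoint from $\Omega$, then its closure is a hypersurface of $M$. This is the theorem of Thullen and Remmert-Stein \cite{RS}.

\medskip\noindent
{\bf (E2)} A holomorphic function on $(M\setminus H)\cup\Omega$ extends holomorphically to $M$. Indeed, its negative Laurent coefficients along the regular part of $H$ vanish by the uniqueness theorem.

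\proof[{\bf Proof of Theorem \ref{t:main-1}}]
The set $\Omega:=\Phi(\C^k)$ is open and $\Phi:\C^k\to\Omega$ is biholomorphic. By Lemma \ref{l:definable}, the map $f:=\Phi^{-1}$ is exponential algebraic on some ball. Every continuation of $f$ is a section of $\Phi$, so $f$ has a single branch. Lemma \ref{l:continuation} gives $\Omega_n\subset\Omega$.

\medskip\noindent
{\bf Claim.} The set $\Omega$ meets every irreducible component of every $H_j$.

\medskip

Otherwise, let $j$ be the smallest index such that some component $Y$ of $H_j$ is disjoint from $\Omega$. Apply (E1) to $H_{j-1},\ldots,H_1$ in turn. We find that the closure of $Y$ is a non-empty hypersurface of $\C^k$ disjoint from $\Omega$. It is the zero set of an entire function $\chi\neq0$.

Since $\Omega$ is simply connected, $\chi$ has a holomorphic $p$-th root on $\Omega$ for every $p\geq1$. This root is bounded on bounded sets. So it extends from $\Omega_n$ to $\C^k$, by Riemann's theorem applied to $H_n,\ldots,H_1$ in turn. The order of $\chi$ at a point of $Y$ is then divisible by every $p$, which is impossible. This proves the claim.

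By the claim and (E2), the map $f$ extends holomorphically to $\Omega_{n-1}$. The extension is still a section of $\Phi$, so $\Omega_{n-1}\subset\Omega$. Repeating the argument gives $\Omega_0\subset\Omega$. Thus $\Phi$ is surjective.
\endproof

\end{document}
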